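\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Union-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of sets is union-free if none of its members is the union of two others. Kleitman proved in 1976 that a union-free family in $2^{[n]}$ has at most $\binom{n}{\lfloor n/2\rfloor}+O(2^n/n)$ members. We reduce the error term to $O(2^nn^{-3/2})$, which is its correct order of magnitude. When $n$ is even and no member is a union of any number of others, we obtain the explicit bound $(1+2/n)\binom{n}{n/2}$, which Katona and Tarj\'an proved for families in which no member contains two others.
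\end{abstract}

\maketitle

\section{Introduction}
This paper concerns an old relaxation of Sperner's problem in which containments are allowed but unions are not. Our aim is to measure how much larger a family can become under this relaxation.

Write $M=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^nn^{-1/2})$, so that $M$ is the size of the largest antichain in $2^{[n]}$ by Sperner's theorem~\cite{sperner}. A family $A\subset 2^{[n]}$ is \emph{union-free} if there are no distinct $x,y,z\in A$ with $x\cup y=z$. Every antichain has this property, and Erd\H{o}s asked how large a union-free family can be; see~\cite{EK} for the early history. Kleitman first proved a bound of $O(M)$ in~\cite{K71}, and then showed in~\cite{K76} that
\begin{equation}\label{eq:kleitman}
|A|\le M+O(2^n/n).
\end{equation}
As far as we know, this has remained the best upper bound.

In the other direction, one can beat $M$ by adding a code to a middle layer. Let $k=\lceil n/2\rceil$ and, following Graham and Sloane~\cite{GS}, classify the $(k-1)$-subsets of $[n]$ by the sum of their elements modulo $n$. If $B$ is the largest class, then no $k$-set contains two members of $B$, so $\binom{[n]}{k}\cup B$ is a union-free family of size at least $M+(1-o(1))M/n$.

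The largest possible excess over $M$ therefore has order between $2^nn^{-3/2}$ and $2^nn^{-1}$. Our main result closes this gap.

\begin{theorem}\label{thm:main}
If $A\subset 2^{[n]}$ is union-free, then
\[|A|\le\binom{n}{\lfloor n/2\rfloor}+O\left(2^nn^{-3/2}\right).\]
\end{theorem}

Together with the construction above, this shows that the largest union-free family has size $(1+\Theta(1/n))M$. We do not determine the implied constant.

Both error terms have a meaning in coding theory. The largest distance-$3$ codes in $2^{[n]}$ have size $\Theta(2^n/n)$, while Gunby, He, Narayanan and Spiro~\cite{GHNS} proved that a distance-$3$ code which is also an antichain has size $O(2^nn^{-3/2})$. Their theorem does not apply here, because a large union-free family can be far from every antichain. For instance, the sets meeting $[n-1]$ in exactly $\lfloor (n-1)/2\rfloor$ elements form a union-free family of size at least $M$, and no antichain contains more than half of them. What we take from~\cite{GHNS} is the idea behind the proof. The information needed about a codeword may be invisible in the adjacent layer, but it appears a few layers away, where the neighbourhoods of different codewords are still disjoint and can be charged to the boundary of a single family.

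This idea is easiest to see when unions of any number of sets are forbidden, and in that case it gives an explicit bound.

\begin{theorem}\label{thm:irreducible}
Let $n$ be even. If no member of $A\subset 2^{[n]}$ is a union of other members, then
\[|A|\le\left(1+\frac2n\right)\binom{n}{n/2}.\]
\end{theorem}

Katona and Tarj\'an~\cite{KT} proved this bound under the much stronger assumption that no member contains two others. After taking complements, Theorem~\ref{thm:irreducible} bounds the number of irreducible sets in a closure system, a quantity that arises in database theory, where it has been estimated using~\eqref{eq:kleitman}; see~\cite{BDFS}. The construction above works with any distance-$4$ code $B\subset\binom{[n]}{n/2-1}$. Hence the constant $2$ cannot be lowered below $1$, and lowering it at all would asymptotically improve the Johnson bound $|B|\le M/(n/2+1)$.

We need a little terminology, which will be used throughout. Let $m=\lfloor n/2\rfloor$. The \emph{depth} of a set $x$ is $d(x)=m-|x|$. An \emph{edge} is a pair $(y,x)$ with $y\subset x$ and $|x\setminus y|=1$, and $x$ is its \emph{top}. The proof below begins by counting the boundary edges of a union-closed family, as in the work of Karpas~\cite{karpas}.

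\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Let $U$ consist of the unions of nonempty subfamilies of $A$, and let $U^+$ consist of the sets in $U$ of positive depth. Call a set $z$ \emph{exposed} if $z\in A$ or $z\notin U$. If an exposed set $z$ has any proper subsets in $U$, then their union $\pi(z)$ is again a proper subset of $z$ that lies in $U$.

Let $Q$ be the set of edges $(y,x)$ with $y\in U$ and $x$ exposed, and let $W$ be the set of edges $(y,x)$ with $y\notin U$ and $x\in U\setminus A$. Summing $\one_U(x)-\one_U(y)$ over all edges gives
\[\sum_{x\in A}|x|+|W|-|Q|=\sum_{x\in U}(2|x|-n)=mM-2\sum_{x\in U^+}d(x)-2\sum_{x\notin U,\ d(x)<0}|d(x)|,\]
where we used $\sum_{|x|\ge m}(2|x|-n)=mM$. Substituting $|x|=m-d(x)$ on the left, we deduce that
\[m|A|\le mM+|Q|-|W|-\sum_{x\in U^+}d(x)-|\{x\text{ exposed}:d(x)<0\}|.\]
An exposed set $x$ is the top of at most one edge $(y,x)\in Q$, since $y$ must be $\pi(x)$. Writing $I(y)=\{i\notin y: y\cup\{i\}\text{ is exposed}\}$, it is therefore enough to show that
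\begin{equation}\label{eq:enough}
\sum_{y\in U^+}\big(|I(y)|-d(y)\big)\le M+|W|.
\end{equation}

For $y\in U^+$, consider the minimal nonempty sets $s\subset I(y)$ such that $y\cup s$ lies in $U$ or has depth $0$, and say that $y$ \emph{charges} each such $y\cup s$. Charged sets have nonnegative depth. Every subset of $I(y)$ of size $d(y)$ contains one of these minimal sets, so removing one element of each leaves at most $d(y)-1$ elements of $I(y)$. Hence $y$ charges at least $|I(y)|-d(y)+1$ sets.

Suppose that $y$ charges $z$, so that no set strictly between them lies in $U$. If $z$ is exposed, then $y=\pi(z)$, and $z$ has depth $0$ or lies in $U^+$. There are thus at most $M+|U^+|$ charges of this kind. If $z$ is not exposed, then $|z\setminus y|\ge2$. For any $i\in z\setminus y$, we then have $(z\setminus\{i\},z)\in W$ and $y=\pi(z\setminus\{i\})$, so there are at most $|W|$ charges of this kind. Comparing the two counts gives~\eqref{eq:enough}.
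\end{proof}

\section{Proof of the main result}
We first fix our conventions. We let $J$ be a sufficiently large absolute constant, and we assume that $n$ is sufficiently large in terms of $J$. Implied constants do not depend on $J$ unless it appears as a subscript. Logarithms are natural, and $u_+=\max(u,0)$.

Let $A\subset2^{[n]}$ be union-free and put $L=\lceil\sqrt{n\log n}\,\rceil$. By Hoeffding's inequality~\cite{hoeffding}, at most $2^{n+1}n^{-2}$ sets have $|d(x)|>L$, so we may and do assume that $|d(x)|\le L$ for all $x\in A$. A \emph{deletion} of a set $x$ is a nonempty $s\subset x$ with $x\setminus s\in A$. Since $A$ is union-free, no member of $A$ has two disjoint deletions.

Let us explain the plan. The proof of Theorem~\ref{thm:irreducible} uses a family $U\supset A$ that is entered by almost every edge whose top lies in $A$, and it bounds the number of edges leaving $U$. Looking only one layer up, one sees that each set is the top of at most one such edge, which gives no more than~\eqref{eq:kleitman}. The saving comes from looking further up.

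For a union-free family, we cannot take $U$ to be the family of all unions. A member whose deletions are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ is a union of three other members, and such members may lie well inside $U$. We shall instead measure how robustly a set is a union of members, and use a threshold for this quantity that grows with the depth.

Colour each element of $[n]$ red or blue, uniformly and independently, and call a set red or blue if all its elements have that colour. Let $E_x$ be the event that $x$ has no red deletion, and define
\[\lambda_0(x)=-\log\Prob[E_x],\qquad
\lambda(x)=\begin{cases}\infty&\text{if }x\in A,\\ \lambda_0(x)&\text{otherwise.}\end{cases}\]
A member of $A$ cannot have both a red deletion and a blue one, so
\begin{equation}\label{eq:member}
\lambda_0(x)\le\log2\quad\text{for all }x\in A.
\end{equation}
Moreover, for every nonempty $s\subset x$, we have
\begin{equation}\label{eq:step}
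\Prob[E_x\mid s\text{ is red}]\le e^{-\lambda(x\setminus s)}.
\end{equation}
Indeed, the left side is zero if $x\setminus s\in A$. Otherwise, we use that $E_{x\setminus s}$ is independent of the colours on $s$, and that adding $s$ to a deletion of $x\setminus s$ gives a deletion of $x$.

Our first lemma takes the place of the map $\pi$. Its proof is the standard proof of the level-one inequality, which goes back to Talagrand~\cite{talagrand}.

\begin{lemma}\label{lem:disjoint}
Let $0<\delta\le1$, and let $s_1,\dots,s_r$ be disjoint nonempty subsets of $x$, each of size at most $9$. If $\lambda(x\setminus s_i)\ge\lambda_0(x)+\delta$ for all $i$, then $r\le2^{19}\delta^{-2}\lambda_0(x)$.
\end{lemma}

\begin{proof}
Let $N$ count the $s_i$ that are red. By~\eqref{eq:step} and Bayes' rule, $\Ex[N\mid E_x]\le e^{-\delta}\Ex N$. As $\Ex N\ge2^{-9}r$, it follows that $\Ex[\Ex N-N\mid E_x]\ge2^{-10}\delta r$. Since $N$ is a sum of $r$ independent indicators, Jensen's inequality and Hoeffding's lemma give
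\[\Prob[E_x]\exp\left(2^{-10}\theta\delta r\right)\le\Ex e^{\theta(\Ex N-N)}\le e^{\theta^2r/8}\]
for all $\theta>0$. Now take $\theta=2^{-8}\delta$.
\end{proof}

For a set $x$ of depth at least $J$, let $\tau(x)=\lambda(x)/d(x)^{2/3}$ and $g(x)=\phi(\tau(x))$, where
\[\phi(t)=\min\left\{1,(t-1)_+^{30}\right\}.\]
The function $g$ replaces the indicator function of $U$. It equals $1$ on members of $A$, and it vanishes on sets of depth greater than $L$.

Take a uniformly random maximal chain in $2^{[n]}$, as in Lubell's proof~\cite{lubell} of Sperner's theorem, and let $x_j$ be its element of depth $j$. Let $f_j=\Prob[x_j\in A]$, and for $J\le j\le L+1$, define
\begin{gather*}
\gamma_j=\Ex\, g(x_j),\qquad D_j=\Ex\big[(g(x_{j+1})-g(x_j))_+\big],\\
W_j=\Ex\big[(g(x_j)-g(x_{j+1}))_+\one_{x_j\notin A}\big].
\end{gather*}
Thus $D_j$ measures the decreases of $g$ as we go up the chain, and $W_j$ measures the increases that are not accounted for by members of $A$. The following lemma bounds the former, and is the heart of the proof.

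\begin{lemma}\label{lem:packing}
For $J\le j\le L$, we have $D_j=O(j^{4/3}/n)$. If in addition $j\ge J+8$, then
\[D_j=O\left(\frac{j^{-1.2}}{n}+\frac{j^{0.9}}{n}\sum_{k=0}^{9}\gamma_{j+1-k}+j^{-0.2}\sum_{k=2}^{9}W_{j+1-k}\right).\]
\end{lemma}

\begin{proof}
Let $N=\binom{n}{m-j}$. Each layer of depth between $j-8$ and $j+1$ has size $\Theta(N)$, and its sets are the tops of $\Theta(nN)$ edges. For $1\le t\le2$, call an edge $(y,x)$ with $d(x)=j$ a \emph{$t$-exit} if $\tau(x)<t\le\tau(y)$. Writing $e(t)$ for the number of $t$-exits, we have
\begin{equation}\label{eq:layercake}
D_j=O\left(\frac1{nN}\int_1^2\phi'(t)e(t)\,dt\right).
\end{equation}

\begin{claim}\label{cl:crude}
For each $t$, every set is the top of $O(j^{4/3})$ $t$-exits.
\end{claim}

\begin{proof}
If $(y,x)$ is a $t$-exit, then $\lambda_0(x)<tj^{2/3}\le2j^{2/3}$ and
\[\lambda(y)\ge t(j+1)^{2/3}\ge\lambda_0(x)+j^{-1/3}/2.\]
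Apply Lemma~\ref{lem:disjoint} to the singletons $x\setminus y$, with $\delta=j^{-1/3}/2$.
\end{proof}

This proves the first assertion of the lemma. It also shows that the values $t\le t_0:=1+j^{-0.1}$ contribute $O(j^{4/3}\phi(t_0)/n)=O(j^{-5/3}/n)$ to~\eqref{eq:layercake}.

From now on, suppose that $j\ge J+8$ and $t_0\le t\le2$, and put $t'=t-j^{-2/3}$. Since $J$ is large, $t'-1\ge(t-1)/2$, and so
\begin{equation}\label{eq:phi}
\phi'(t)=O(\phi'(t'))\qquad\text{and}\qquad\phi'(t)=O(j^{0.1}\phi(t')).
\end{equation}
Call a $t$-exit $(y,x)$ \emph{steep} if $\tau(x)<t'$. A given $x$ can be the top of a $t$-exit that is not steep only when $t'\le\tau(x)<t$. These values of $t$ lie in an interval of length $j^{-2/3}$, and they satisfy $\phi'(t)=O(j^{0.1}g(x))$ by~\eqref{eq:phi}. By Claim~\ref{cl:crude}, the exits that are not steep therefore contribute
\[O\left(j^{4/3}\cdot j^{-2/3}\cdot j^{0.1}\gamma_j/n\right)=O\left(j^{0.9}\gamma_j/n\right)\]
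to~\eqref{eq:layercake}.

It remains to count the steep exits for a fixed $t$. Let $Y_t$ be the family of sets $y$ of depth $j+1$ with $\tau(y)\ge t$. Call a set $z$ with $j-8\le d(z)\le j$ \emph{weak} if $\tau(z)<t'$. Say that $y\in Y_t$ \emph{charges} $z\supset y$ if $1\le|z\setminus y|\le9$ and every set strictly between $y$ and $z$ is weak.

\begin{claim}\label{cl:sunflower}
Let $1\le k\le9$, and let $z$ have depth $j+1-k$. If $z$ is weak or belongs to $A$, then $z$ is charged by $O(j^{2k/3})$ sets.
\end{claim}

\begin{proof}
Consider the $k$-sets $z\setminus y$, where $y$ charges $z$. Suppose that $r\ge2$ of them, say $s_1,\dots,s_r$, form a sunflower, meaning that all their pairwise intersections equal the same set $b$. The set $x=z\setminus b$ is either $z$ itself or lies strictly between $z\setminus s_1$ and $z$, so it is weak or belongs to $A$. In both cases, using~\eqref{eq:member} in the second, we have $\lambda_0(x)\le t'j^{2/3}=tj^{2/3}-1$.

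The sets $s_i\setminus b$ are disjoint and nonempty, and removing any one of them from $x$ gives a set in $Y_t$, on which $\lambda\ge tj^{2/3}$. Lemma~\ref{lem:disjoint} with $\delta=1$ now gives $r=O(j^{2/3})$. The claim follows from the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, which says that any family of more than $k!\,r^k$ sets of size $k$ contains a sunflower of $r+1$ sets.
\end{proof}

For $2\le k\le9$, let $e_k(t')$ be the number of edges $(x,z)$ with $d(z)=j+1-k$, $z\notin A$ and $\tau(x)<t'\le\tau(z)$.

\begin{claim}\label{cl:steep}
The number of steep $t$-exits is
\[O\left(j^{0.9}|Y_t|+j^{-1.2}N+\sum_{k=2}^9\left(j^{0.9}\gamma_{j+1-k}N+j^{-0.2}e_k(t')\right)\right).\]
\end{claim}

\begin{proof}
For $y\in Y_t$, let $I(y)=\{i\notin y:y\cup\{i\}\text{ is weak}\}$ and $w(y)=|I(y)|$, so that we must bound $\sum_{y\in Y_t}w(y)$. Let $\alpha(y)$ be the number of weak sets of size $|y|+9$ charged by $y$, and let $\beta_k(y)$ be the number of sets of size $|y|+k$ that are charged by $y$ and are not weak.

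Let $s$ be a $9$-subset of $I(y)$. If $y\cup s'$ is weak for every nonempty $s'\subset s$, then $y\cup s$ is counted by $\alpha(y)$. If not, take a minimal nonempty $s'\subset s$ for which $y\cup s'$ is not weak. Then $|s'|\ge2$, and $y\cup s'$ is counted by $\beta_{|s'|}(y)$. Hence
\[\binom{w(y)}{9}\le\alpha(y)+\sum_{k=2}^9\beta_k(y)w(y)^{9-k}.\]
If $w(y)\ge j^{0.9}$, we divide this inequality by $w(y)^8$. We conclude that in all cases
\begin{equation}\label{eq:w}
w(y)\le j^{0.9}+O\left(j^{-7.2}\alpha(y)+\sum_{k=2}^9j^{-0.9(k-1)}\beta_k(y)\right).
\end{equation}

Claim~\ref{cl:sunflower} gives $\sum_y\alpha(y)=O(j^6N)$. It also shows that the charges on members of $A$ contribute $O(j^{2k/3}f_{j+1-k}N)$ to $\sum_y\beta_k(y)$, and we note that $f_{j+1-k}\le\gamma_{j+1-k}$. Finally, suppose that $z\notin A$ is counted by $\beta_k(y)$, and let $x$ be obtained from $z$ by removing an element of $z\setminus y$. Then $x$ is weak, $y$ charges $x$, and the edge $(x,z)$ is counted by $e_k(t')$. By Claim~\ref{cl:sunflower} applied to $x$, such charges contribute $O(j^{2(k-1)/3}e_k(t'))$ to $\sum_y\beta_k(y)$.

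The claim follows by summing~\eqref{eq:w} over $y\in Y_t$, since for $k\ge2$ we have $2k/3-0.9(k-1)\le0.9$ and $(2/3-0.9)(k-1)\le-0.2$.
\end{proof}

We now integrate the bound in Claim~\ref{cl:steep} against $\phi'(t)$ over $t_0\le t\le2$. We have $\int\phi'(t)\,dt\le1$ and $\int\phi'(t)|Y_t|\,dt=O(N\gamma_{j+1})$, while~\eqref{eq:phi} gives
\[\int_{t_0}^2\phi'(t)e_k(t')\,dt=O\left(\int_1^2\phi'(u)e_k(u)\,du\right)=O(nNW_{j+1-k}).\]
Substituting these estimates into~\eqref{eq:layercake} completes the proof.
\end{proof}

Lemma~\ref{lem:packing} will take care of the members of depth at least $J$. For the remaining members, we need an Erd\H{o}s--Ko--Rado type estimate, which says that a random subset of a member is rarely close to being a deletion.

\begin{lemma}\label{lem:ekr}
Let $x\in A$, $1\le h\le3\sqrt n$ and $K\ge3$. Call an $h$-subset $a\subset x$ \emph{bad} if $\Prob[E_x\mid a\text{ is red}]\le e^{-K}$. Then the proportion $q$ of $h$-subsets of $x$ that are bad satisfies
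\[q=O\left(\frac hn+e^{-K}\frac{h^2}{n}\right).\]
\end{lemma}

\begin{proof}
Say that an $h$-subset $b\subset x\setminus a$ \emph{spoils} $a$ if $\Prob[E_x\mid a\text{ is red and }b\text{ is blue}]\ge1/2$. Of any two disjoint $h$-subsets $a,b\subset x$, one must spoil the other. Otherwise, given that $a$ is red and $b$ is blue, $x$ would have a red deletion with probability greater than $1/2$, and likewise a blue one, and so it would have two disjoint deletions.

Fix a bad set $a$, suppose that it is spoiled by a proportion $\sigma>0$ of the $h$-subsets of $x\setminus a$, and condition on $a$ being red. Let $Z$ be the average of $2^h\one_{b\text{ is blue}}$ over the sets $b$ that spoil $a$, so that $\Ex[Z\one_{E_x}]\ge1/2$. Now $\Ex Z^2$ is the average of $2^{|b\cap b'|}$ over all ordered pairs of such sets. For fixed $b$, the average of $2^{|b\cap b'|}-1$ over \emph{all} $h$-subsets $b'\subset x\setminus a$ is at most
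\[\sum_{i=1}^h\binom hi\left(\frac{h}{|x|-h}\right)^i=O(h^2/n),\]
since $|x|-h\ge n/3$ and $h\le3\sqrt n$. By the Cauchy--Schwarz inequality,
\[\frac14\le e^{-K}\Ex Z^2\le e^{-K}\left(1+O\left(\frac{h^2}{\sigma n}\right)\right).\]
As $e^{-K}\le1/8$, it follows that $\sigma\le\sigma_0$ for some $\sigma_0=O(e^{-K}h^2/n)$.

Choose $r=\lfloor|x|/h\rfloor$ disjoint $h$-subsets of $x$ uniformly at random, and let $N$ count the bad ones. Each pair of bad sets contains a set that is spoiled by the other, so
\[qr(qr-1)\le\Ex[N(N-1)]\le2r^2q\sigma_0.\]
Hence $q\le1/r+2\sigma_0$, as required.
\end{proof}

It remains to add up the contributions of the different layers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega_j=\binom{n}{m-j}/M$. Then $|A|/M=\sum_j\omega_jf_j$, and we must show that this sum is at most $1+O_J(1/n)$. Comparing consecutive binomial coefficients gives $\omega_j\le\exp(-(|j|-1)_+^2/n)$, so
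\begin{equation}\label{eq:omega}
1-\omega_j\ge\frac18\min\left\{1,\frac{j^2}n\right\}\ \text{ if }|j|\ge2,\qquad\omega_j\le\frac14\ \text{ if }|j|\ge2\sqrt n.
\end{equation}

Of two disjoint $2L$-subsets of a member $x$, at most one contains a deletion, so a random $2L$-subset of $x$ contains one with probability at most $1/2$. As the sizes of any two members differ by at most $2L$, this shows that
\begin{equation}\label{eq:lowest}
\Prob[x_j\text{ is the smallest member of }A\text{ on the chain}]\ge f_j/2.
\end{equation}
In particular, $\sum_jf_j\le2$. We now treat three ranges of $j$ in turn.

First, let $J\le j\le L$. By definition,
\[\gamma_j-\gamma_{j+1}=\Ex\big[(1-g(x_{j+1}))\one_{x_j\in A}\big]+W_j-D_j.\]
By~\eqref{eq:member} and Lemma~\ref{lem:disjoint} with $\delta=1$, a member $x$ of depth $j$ is the top of only $O(1)$ edges $(y,x)$ with $g(y)>0$. Therefore
\begin{equation}\label{eq:increment}
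(1-O(1/n))f_j+W_j-D_j\le\gamma_j-\gamma_{j+1}\le f_j+W_j.
\end{equation}
Since $\gamma_{L+1}=0$, the upper bound gives $\gamma_i\le\sum_{k=i}^L(f_k+W_k)$. Inserting this into Lemma~\ref{lem:packing}, and using the first assertion of that lemma when $j<J+8$, we obtain
\[\sum_{j=J}^LD_j\le O_J(1/n)+O\left(\sum_{k=J}^L\frac{k^{1.9}}n(f_k+W_k)+J^{-0.2}\sum_{k=J}^LW_k\right).\]
For $J\le k\le L$, we have $k^{1.9}/n\le J^{-0.1}\min\{1,k^2/n\}$, because $L^{1.9}=o(n)$. As $J$ is large, \eqref{eq:omega} then yields
\[\sum_{j=J}^LD_j\le O_J(1/n)+\sum_{k=J}^L(1-\omega_k)f_k+\frac12\sum_{k=J}^LW_k.\]
Let $V=\sum_{j=J}^L(g(x_j)-g(x_{j+1}))_+\one_{x_j\notin A}$, so that $\Ex V=\sum_{j=J}^LW_j$. Summing the lower bound in~\eqref{eq:increment}, we conclude that
\begin{equation}\label{eq:deep}
\sum_{j\ge J}\omega_jf_j\le\Ex\left[g(x_J)-V/2\right]+O_J(1/n).
\end{equation}

Next, let $-2\sqrt n\le j<J$. Let $G_j$ be the event that $x_j\in A$, that $g(x_J)=0$, and that $x_i\notin A$ for all $j<i<J$. Condition on $x_j=x$ for some $x\in A$. Then $a=x\setminus x_J$ is a uniformly random subset of $x$ of size $h=J-j\le3\sqrt n$. If $G_j$ fails, then either $a$ contains a deletion of $x$, or $\lambda(x\setminus a)>J^{2/3}$. In both cases, using~\eqref{eq:step} in the second, $a$ is bad in the sense of Lemma~\ref{lem:ekr} with $K=J^{2/3}$.

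By that lemma, the probability of this is $O_J(1/n)$ if $j\ge-J$. If $j<-J$, then $h\le2|j|$ and the probability is $O((J^{-1}+e^{-K})j^2/n)$, which is at most $1-\omega_j$ by~\eqref{eq:omega}, since $J$ is large. Thus
\begin{equation}\label{eq:middle}
\omega_jf_j\le\Prob[G_j]+O_J(f_j/n).
\end{equation}

Finally, let $H$ be the event that the chain meets $A$, and that the smallest member on it has depth less than $-2\sqrt n$. By~\eqref{eq:omega} and~\eqref{eq:lowest},
\begin{equation}\label{eq:high}
\sum_{j<-2\sqrt n}\omega_jf_j\le\Prob[H]/2.
\end{equation}

Adding~\eqref{eq:deep}, \eqref{eq:middle} and~\eqref{eq:high}, we arrive at
\[\frac{|A|}M\le\Ex\Big[g(x_J)-\frac V2+\sum_j\one_{G_j}+\frac{\one_H}2\Big]+O_J(1/n).\]
It suffices to check that the random variable in brackets never exceeds $1$. The events $G_j$ and $H$ are pairwise disjoint, and the bound is clear if none of them occurs. If some $G_j$ occurs, then the bound holds because $g(x_J)=0$. If $H$ occurs, then $x_j\notin A$ for all $j\ge J$, so $V\ge g(x_J)$, and the random variable is at most $g(x_J)/2+1/2\le1$. Hence $|A|\le M+O_J(M/n)$, which proves the theorem.
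\end{proof}

\end{document}
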